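\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\qm}{q_{\min}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{Nonlocal conservation laws with $p$-norm: the singular limit for general kernels and its failure for the constant kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study traffic models whose velocity depends on a weighted $L^p$ mean of the density ahead. For strictly concave flux and every $p\in(0,\infty)$, we prove strong convergence to the local entropy solution for every bounded nonincreasing kernel whose derivative does not vanish almost everywhere. The kernel may have jumps and flat parts. The data need only be bounded and may contain vacuum, subject to a mild condition when $p<1$ that all data of bounded variation satisfy. The data may also converge only weakly, and in this form the result fails for every step kernel when $p\ne1$.

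For $p=1$, weak convergence is known for all monotone kernels and all nonincreasing Lipschitz velocities. We show that this is false for every $p>1$, even with one fixed datum. With the constant kernel, a dissolving queue can copy a small disturbance indefinitely and so produce a non-entropic shock.
\end{abstract}

\noindent\textbf{Keywords:} nonlocal conservation laws, $p$-norm, singular limit, traffic flow, vacuum, non-entropic shocks.\\
\textbf{MSC 2020:} 35L65, 35F21, 76A30.

\section{Introduction}

Conservation laws whose velocity depends on a spatial average of the unknown are a standard description of drivers who look ahead \cite{BG}. When the averaging window shrinks, one expects to recover the entropy solution of the Lighthill--Whitham--Richards equation. Deciding whether this happens is the singular limit problem, raised in \cite{ACT}.

For the arithmetic mean the question is well understood. Exponential kernels were treated in \cite{BS,CCDKP}, convex kernels in \cite{CCMS}, and strictly monotone kernels in \cite{CDH}. Keimer and Pflug \cite{KP} then obtained weak-$*$ convergence for every bounded one-sided monotone kernel, every nonincreasing Lipschitz velocity and every bounded nonnegative datum.

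Less is known for nonlinear means. Chiarello, Keimer and Pflug \cite{CKP} introduced the $p$-norm model. They proved convergence in $C([0,T];L^1_\loc)$ for the exponential kernel, strictly concave flux, and data of finite total variation that are bounded away from zero. For $p<1$ they also require $\inf q_0/\sup q_0\ge(1-p)^{1/p}$. Averaged velocities are treated in \cite{FGKP}, for the exponential kernel or for monotone data. Ben Porat \cite{BP} allows nonlinearities both inside and outside the average. He proves convergence for the exponential kernel under structural conditions, and for general kernels before shocks form.

We prove the following.
\begin{itemize}
\item For strictly concave flux, the singular limit holds for every $p\in(0,\infty)$ and every monotone kernel $\gamma$ with $\gamma'\neq0$ on a set of positive measure (Theorem~\ref{main}). This includes the whole kernel class of \cite{CKP}. Their bounds on the total variation and on $\inf q_0/\sup q_0$ are removed. Vacuum is allowed, under condition (P) below if $p<1$.
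\item The theorem admits weakly convergent data. In this form, for $p\ne1$ and kernels without Cantor part, the condition on $\gamma$ is also necessary (Proposition~\ref{steps}).
\item For every $p>1$, the theorem of \cite{KP} fails for the constant kernel, with one fixed positive datum and a Lipschitz velocity (Theorem~\ref{counter}). The flux in this example is not concave.
\end{itemize}

As in \cite{KP}, we work with the primitive of the density. For $p\neq1$ its equation has no comparison principle. We compensate by adding a small multiple of $q^p$ to the primitive and proving a rigidity property at maximum points of the sum. We use the half-relaxed limits of Barles and Perthame \cite{BaP}. For $p<1$ we add a doubling of variables, modelled on the fact that backward characteristics do not cross \cite{Da}. The counterexample builds on the observation of Huang and Du \cite{HD} that the constant kernel carries undamped periodic waves. The new point is that the equation itself can spread such a wave over a macroscopic region.

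Section~\ref{s2} introduces the model and constructs solutions. Section~\ref{s3} proves convergence, Section~\ref{s4} gives the negative results, and Section~\ref{s5} lists what remains open.

\section{Model class and existence of solutions}\label{s2}

\begin{ass}[Kernel and velocity]\label{a1}
Let $p\in(0,\infty)$ and $I=[\qm,q_{\max}]\subset[0,\infty)$. The kernel $\gamma:(0,\infty)\to[0,\infty)$ is bounded and nonincreasing, with $\|\gamma\|_{L^p}=1$. The velocity $V:I\to\R$ is continuous, piecewise $C^1$ and nonincreasing.
\end{ass}

\begin{defi}[The model and its weak solutions]
For $\eta>0$ and a datum $q_0$ with values in $I$, consider
\begin{equation}\label{model}
q_t+\big(V(W)q\big)_x=0,\qquad
W(t,x)=\Big(\frac1\eta\int_x^\infty\big(\gamma(\tfrac{y-x}\eta)\,q(t,y)\big)^p\dd y\Big)^{1/p}.
\end{equation}
A weak solution is a distributional solution $q\in C([0,\infty);L^1_\loc(\R))$ with values in $I$ and $q(0,\cdot)=q_0$.
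\end{defi}

Put $k=\gamma^p$ and let $\mu=-\mathrm dk$ on $(0,\infty)$. This measure has finite mass $k_0$, and $\int z\dd\mu=1$. Define
\[
K_\eta g=\int_0^\infty g(\cdot+\eta z)k(z)\dd z,\qquad
M_\eta g=\int g(\cdot+\eta z)\dd\mu(z),\qquad
D_\eta g=\frac{M_\eta g-k_0g}{\eta}=\partial_xK_\eta g .
\]
We drop the index when the scale is clear. We also write
\[
u=q^p,\qquad A=K_\eta q,\qquad v=V(W),\qquad a=-V'(W)W^{1-p},\qquad r=au .
\]
Let $Q$ be the Lipschitz function with $Q_x=q$, $Q_t=-qv$ and $Q(0,0)=0$. Then $D_\eta Q=A$. A dot denotes the derivative $\partial_t+v\partial_x$.

For $p>1$ the field $v$ need not be Lipschitz near vacuum. The next lemma shows that mass never reaches the bad set.

\begin{lem}[Cars]\label{cars}
Let $q\ge0$ be bounded and weakly continuous in time. Suppose that $q_t+(vq)_x=0$, where $v$ is bounded, continuous, and locally Lipschitz in $x$ on $\{A>0\}$. Then $\dot Q=0$ at every point. For $q(0,x)\dd x$-almost every $x$, the trajectory of $v$ from $x$ stays in $\{A>0\}$, and along it $q>0$ and $\dot q=-qv_x$. These trajectories, called \emph{cars}, transport $q(0,x)\dd x$ to $q(t,x)\dd x$.
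\end{lem}
\begin{proof}
Near a point $P$ we have $Q_t+v(P)Q_x=(v(P)-v)q=o(1)$, which gives the first claim. Call $(t,x)$ occupied if $Q(t,y)>Q(t,x)$ for all $y>x$. At each time, $q\dd x$-almost every point is occupied, and an occupied point is determined by its value of $Q$.

Choose $\rho>0$ with $k(2\rho)>0$. Let a trajectory $X$ start at an occupied point, and let $Y$ start at distance $\eta\rho$ ahead. The mass between them is positive and constant. Also $Y-X\le2\eta\rho$ for a time depending only on $\eta\rho$ and $\sup|v|$. During this time $A>0$ on $X$. Hence the flow is bi-Lipschitz near $X$, and $X$ consists of occupied points. Iterate this and apply the usual solution formula near $X$.
\end{proof}

For a weak solution we therefore have, on $\{W>0\}$,
\begin{equation}\label{ode}
v_x=-\tfrac1p\,aD_\eta u,\qquad \dot u=rD_\eta u,\qquad u_t+(vu)_x=(1-p)uv_x .
\end{equation}

\begin{rem}[Conventions and maximum points]\label{touch}
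We discard null sets of cars freely. We modify $q$ on a null set so that it is locally Lipschitz along cars, and so that its bounds on open sets are the essential ones.

Let $\Psi$ be Lipschitz along cars, with essential supremum $S$ on a bounded open set $B$. Suppose that $\{\Psi>S-\epsilon\}$ is relatively compact in $B$ and that $q>0$ there. A positive mass of cars enters this set from below, so $\dot\Psi>0$ on a subset of it of positive measure. The same applies to functions of a pair of cars.
\end{rem}

\begin{theo}[Existence]\label{exist}
Let Assumption~\ref{a1} hold. Suppose that $p\le1$, or that $\qm>0$, or that $\gamma$ is absolutely continuous. Then every datum with values in $I$ has a weak solution, which can be taken periodic if the datum is periodic.
\end{theo}
\begin{proof}
For $p=1$ see \cite[Section 2]{KP}. Let $p\ne1$ and $\eta=1$.

Suppose first that $V$ is smooth and that $u_0=q_0^p$ is Lipschitz with positive infimum. Given $u^j$, let $u^{j+1}$ solve the linear equation $u_t+v[u^j]u_x=r[u^j]Du$ with datum $u_0$. Since $r\ge0$, the iterates stay between the bounds of $u_0$. Their Lipschitz constants satisfy $\ell_{j+1}'\le C(1+\ell_j+\ell_{j+1})$, so they are bounded on bounded time intervals. By Gronwall's inequality the iterates converge uniformly there.

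In general, approximate $q_0$ in $L^1_\loc$ by such data and mollify $V$. We use the defect method familiar from compressible flow \cite{Li}. Along a subsequence, $Q_n\to Q$ locally uniformly, $q_n\rightharpoonup q$ and $u_n\rightharpoonup\bar u$. If $p<1$ or $\qm>0$, then $a_n$ is bounded, and we let $O$ be the whole half-plane. Otherwise we let $O=\{Kq>0\}$, where $a_n$ is locally bounded.

By \eqref{ode}, $u_n$ is weakly equicontinuous in time on $O$. Outside $O$ we have $q=0$ and $u_n\le Cq_n$. Hence $u_n(t)\rightharpoonup\bar u(t)$ for all $t$, and $\bar u$ is weakly continuous in time. Moreover $v_n\to v=V((K\bar u)^{1/p})$ locally uniformly, so $q_t+(vq)_x=0$.

The difference $\bar u-q^p$ has a fixed sign. On $O$ its modulus $d$ satisfies
\[
d_t+(vd)_x=(1-p)(dv_x\pm\rho),\qquad d(0,\cdot)=0,\qquad \rho=\text{w-}\!\lim\,(u_n-\bar u)\partial_xv_n .
\]
Let $\sigma=\text{w-}\!\lim(u_n-\bar u)^2$. For $y,q\in I$ with $q>0$ one has $(y^p-q^p)^2\le C|y^p-q^p-pq^{p-1}(y-q)|$. This gives $\sigma\le Cd$.

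The functions $a_nD\bar u$ converge almost everywhere, because $D\bar u=0$ a.e.\ where $(K\bar u)^{1/p}$ equals a corner of $V$. Thus $|\rho|\le C(\sigma+M\sigma)$ when $a_n$ is bounded, and Gronwall's inequality in $L^\infty$ gives $d=0$. In the remaining case $\mu$ is absolutely continuous, so $M(u_n-\bar u)\to0$ pointwise. Then $|\rho|\le Cd$ locally in $O$. By Lemma~\ref{cars}, $d=0$ along every car, and $d=0$ trivially where $q=0$.

Finally, $q$ and $q^p$ are both weakly continuous in time, so $q$ is strongly continuous. Every step preserves periodicity.
\end{proof}

\section{The singular limit problem}\label{s3}

Throughout this section we assume the following, in addition to Assumption~\ref{a1}.

\begin{ass}[Flux and kernel]\label{a2}
We have $V\in C^1(I)$, the flux $f(q)=qV(q)$ is strictly concave on $I$, and $\gamma'\ne0$ on a set of positive Lebesgue measure.
\end{ass}

The function $q^2V'=qf'-f$ is strictly decreasing, so $V'<0$ on $(\qm,q_{\max}]$. The set $E=\{k'<0\}$ has positive measure, $k>0$ on $E$, and $|k'|\dd z\le\mu$.

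\subsection{Rigidity near the maximal density}

Let $q_n$ be weak solutions with look-ahead $\eta_n\to0$, and let $\xi>\qm$. Points $P_n=(t_n,x_n)$ on cars of $q_n$ form a \emph{top sequence of height $\xi$} if $q_n(P_n)\to\xi$ and
\[
\limsup_n\ \sup_{P_n+\eta_nB}q_n\le\xi\qquad\text{for every bounded }B\subset\R^2 .
\]
Here $q_n$ is required to be defined on $P_n+\eta_nB$ for large $n$.

\begin{lem}[Rigidity]\label{rigid}
Every top sequence has a subsequence along which one of the following holds.
\begin{enumerate}
\item[(I)] $W_n(P_n)\to\xi$ and $A_n(P_n)\to\xi$. If moreover $q_n\ge c_0>0$ on a ball of fixed radius about $P_n$, then $q_n(t_n,y_n)\to\xi$ for all points on cars with $0\le y_n-x_n=O(\eta_n)$.
\item[(II)] $W_n(P_n)\to\qm$.
\end{enumerate}
There is also $w_1=w_1(\xi)>\qm$ such that $\limsup\eta_nDu_n(P_n)<0$ for every top sequence with $W_n(P_n)\le w_1$.
\end{lem}
\begin{proof}
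Each of $W\to\qm$ and $A\to\qm$ is equivalent to $q(t,x+\eta\,\cdot)\to\qm$ in measure for $k\dd z$. This implies convergence in measure for $|k'|\dd z$. So there is $w_1>\qm$ such that $W\le w_1$ gives a positive lower bound for $M_\eta(\xi^p-u)_+$. The last assertion follows.

Now suppose that $W_n(P_n)$ stays away from $\qm$. Translate and rescale so that $P_n=0$ and $\eta=1$. Pass to a moving frame in which $V(\xi)=0$. Let $X_n$ be the car through the origin, and normalise $Q_n(0,0)=0$. Along a subsequence,
\[
Q_n\to Q,\qquad X_n\to X,\qquad A_n\to A=Kq\quad\text{locally uniformly},
\]
where $q=Q_x\le\xi$, and $v_n\rightharpoonup\bar v$. The open set $O=\{A>\qm\}$ contains the origin. On its compact subsets, $a_n$ lies between two positive constants. Put $\phi_n=\xi^p-u_n$. Its negative part tends to zero locally uniformly.

\emph{Step 1: the density is maximal on $X(t)+E$.} Suppose that $X$ lies in $O$ during $[t_1,0]$. Along $X_n$ we have
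\[
\dot\phi_n=r_n(M\phi_n-k_0\phi_n)\ge-C(\phi_n)_+-o(1).
\]
Since $\phi_n(0,0)\to0$, Gronwall's inequality backwards in time gives $\phi_n\to0$ uniformly on this piece of the car. Integrating the equation then gives $\int_{t_1}^0M|\phi_n|(t,X_n(t))\dd t\to0$. In the limit,
\[
\int(\xi-q)(t,X(t)+z)\,|k'(z)|\dd z=0
\]
for almost every $t\in[t_1,0]$, and by continuity for every such $t$. Hence $A(t,X(t))\ge\qm+(\xi-\qm)\int_Ek$. So $X$ cannot leave $O$, and $q(t,\cdot)=\xi$ a.e.\ on $X(t)+E$ for all $t\le0$.

\emph{Step 2: it is maximal on a half-line.} Let $S=\{q=\xi\}$. By the density theorem, almost every point of $S$ lies in $O$. There the $v_n$ are locally equi-Lipschitz in $x$, while $q_n(t)\rightharpoonup q(t)$ locally uniformly in $t$. Thus $q_t+(\bar vq)_x=0$ in $O$, and $\dot q=-q\bar v_x$ along almost every trajectory of $\bar v$. It follows that $\bar v_x=0$ a.e.\ on $S$.

On $S$ the weak limit attains the upper bound, so $\phi_n\to0$ in $L^1_\loc(S)$. Integrate $p\,\partial_xv_n=a_n(M\phi_n-k_0\phi_n)$ over a compact set $S'\subset S\cap O$. We get $\int_{S'}M|\phi_n|\to0$, and hence $\int_{S'}M(\xi-q)=0$. By continuity of translations, $S+(0,z)\subset S$ up to null sets for every $z\in\operatorname{supp}\mu$.

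This support has positive measure. By Steinhaus' theorem, the additive semigroup it generates contains an interval, hence a half-line. Together with Step 1 this gives $L$ such that
\[
q(t,\cdot)=\xi\quad\text{a.e.\ on }[X(t)+L,\infty)\qquad\text{for all }t\le0 .
\]

\emph{Step 3: the half-line reaches the car.} In the region just found, $v_n\to0$, so $Q=\xi x+c_1$ there. Thus
\[
\Delta(t,x):=Q(t,x)-\xi x-c_1=\int_x^\infty(\xi-q)\dd y\ge0 .
\]
Since $Q(t,X(t))=0$ and $\Delta(t,X(t))\le\xi L$, the curve $X$ is bounded for $t\le0$.

For $0\le y\le\xi$ we have $\xi^p-y^p\ge c_p(\xi-y)$, where $c_p=\min(1,p)\xi^{p-1}$. Hence $v_n\ge\omega(\xi-A)-o(1)$ with $\omega(s)=V((\xi^p-c_ps)^{1/p})$, and $\omega(s)>0$ for $s>0$. Consequently
\[
-\Delta_t\ge q\,\omega(\xi-A),\qquad X'(t)\ge\omega\big(\xi-A(t,X(t))\big).
\]
As $t\to-\infty$, the curve $X$ decreases to some $X_\infty\le0$, and $\Delta$ increases locally uniformly to a finite limit $\Delta_\infty$. Put $q_\infty=\xi+\Delta_\infty'$ and $A_\infty=Kq_\infty$. The two right-hand sides above are integrable in time, so
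\[
A_\infty(X_\infty)=\xi,\qquad q_\infty\,\omega(\xi-A_\infty)=0\quad\text{a.e.}
\]
Choose $\rho>0$ with $k(\rho)>0$. If $A_\infty(y)=\xi$, then $q_\infty=\xi$ a.e.\ on $[y,y+\rho]$, and so $A_\infty=\xi$ there. By iteration, $\Delta_\infty=0$ on $[X_\infty,\infty)$. Therefore $q(t,\cdot)=\xi$ on $[X_\infty,\infty)$ for all $t\le0$. This proves the first part of (I).

\emph{Step 4: pointwise convergence.} Assume the lower bound $c_0$, and set
\[
m=\inf_R\ \liminf_n\ \inf\{u_n(t,x):-R<t<0,\ 0<x-X_n(t)<R\}.
\]
Suppose $m<\xi^p$. On each of these sets, Step 3 gives $v_n\to0$, a positive lower bound for $r_n$ independent of $R$, and
\[
Du_n\ge k_0(m'-u_n)-o(1),\qquad m'=m+(\xi^p-m)\|k'\|_{L^1}/k_0>m .
\]
Integrating $\dot u_n=r_nDu_n$ along cars over arbitrarily long times gives $m\ge m'$, a contradiction.
\end{proof}

\subsection{The corresponding local conservation law}

The expected limit is the entropy solution of
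\begin{equation}\label{local}
q_t+f(q)_x=0,\qquad q(0,\cdot)=q_0 .
\end{equation}
Extend $f$ by its tangents outside $I$. We use three classical facts.
\begin{enumerate}
\item[(F1)] The equation $Q_t+f(Q_x)=0$ with datum $\int_0^xq_0$ has a unique Lipschitz viscosity solution, the comparison principle holds, and $Q_x$ is the entropy solution of \eqref{local}. This needs only a Lipschitz flux; see \cite{KR} and \cite[Section 3]{KP}.
\item[(F2)] For concave $f$, a Lipschitz function that solves this equation almost everywhere is a viscosity supersolution. This follows by mollification and Jensen's inequality.
\item[(F3)] For strictly concave $f$ and each $t>0$, the viscosity solution is differentiable at $(t,x)$ for all but countably many $x$. This follows from the Hopf--Lax formula; see \cite[Chapter 11]{Da}.
\end{enumerate}

\subsection{Passage to the limit}

Let $\eta_n\to0$ and suppose that $Q_n\to Q$ locally uniformly. Define the upper semicontinuous function
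\[
q^*(P)=\lim_{\rho\to0}\ \limsup_n\ \sup_{B_\rho(P)}q_n .
\]
Denote the tangent to $f$ at $\zeta$ by
\[
T_\zeta(c)=f(\zeta)+f'(\zeta)(c-\zeta)=V(\zeta)c+\zeta V'(\zeta)(c-\zeta).
\]

\begin{lem}[Tangent inequality]\label{tangent}
Let $\lambda>0$ and $\varphi\in C^1$. If $Q+\lambda(q^*)^p-\varphi$ has a local maximum at an interior point $P$, then
\[
\varphi_t(P)+T_\zeta(\varphi_x(P))\le0\qquad\text{for some }\zeta\in\{q^*(P),\qm\}.
\]
\end{lem}
\begin{proof}
Put $\xi=q^*(P)$. If $\xi=\qm$, then $q_n$ and $W_n$ are close to $\qm$ near $P$. So $Q$ is differentiable at $P$ with gradient $(-f(\qm),\qm)$. Since $Q-\varphi$ also has a local maximum at $P$, the claim follows.

Let $\xi>\qm$. We may assume that the maximum is strict on a closed ball $\overline B$ and that $\varphi$ is globally Lipschitz. Put $\Psi_n=Q_n+\lambda u_n-\varphi$. Along a subsequence realising $q^*(P)$, all points where $\Psi_n>\sup_B\Psi_n-\eta_n^2$ converge to $P$, and $q_n\to\xi$ at them. By Remark~\ref{touch} they include a top sequence $P_n$ at which
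\begin{equation}\label{t1}
\varphi_t+v_n\varphi_x\le\lambda r_nDu_n .
\end{equation}
Near-maximality also gives
\begin{equation}\label{t2}
\lambda Du_n(P_n)\le\varphi_x(P)-A_n(P_n)+o(1).
\end{equation}
Here the shifts that leave $B$ contribute $o(1)$, because $\int_{z>\rho/\eta_n}z\dd\mu\to0$ for each $\rho>0$.

In case (I) of Lemma~\ref{rigid}, $r_n\to-\xi V'(\xi)$. Then \eqref{t1} and \eqref{t2} give the claim with $\zeta=\xi$.

In case (II), $Du_n\le-c_1/\eta_n$ for some $c_1>0$. So \eqref{t1} gives $\varphi_t+V(\qm)\varphi_x\le0$ and $r_n\to0$. Since $r_n\ge|V'(W_n)|W_n$ for large $n$, we get $\qm V'(\qm)=0$. This is the claim with $\zeta=\qm$.
\end{proof}

For $p<1$ we need a lower bound that travels with the cars.

\begin{lem}[Local lower bound]\label{lower}
Let $p<1$, and let a weak solution satisfy $u(0,\cdot)\ge c_0>0$ on $(x_1,x_2)$. Put $m_i=Q(0,x_i)$. Then on $\{m_1<Q<m_2\}$,
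\[
u\ge\underline u:=\frac{(m_2-Q)_+}{C_0+C_1t},\qquad C_0=\frac{m_2-m_1}{c_0},\quad C_1=q_{\max}^{2-p}\max|V'| .
\]
\end{lem}
\begin{proof}
The flow is bi-Lipschitz, so cars fill this set up to a null set. We have $r\le C_1u/q_{\max}$ and $D\underline u\ge-q_{\max}/(C_0+C_1t)$. Where $u<\underline u$, it follows that $\dot{\underline u}\le rD\underline u$. There, $g=\underline u-u$ satisfies $\dot g\le rDg$. Apply Gronwall's inequality to the supremum of $g_+$ over $\{Q(t,\cdot)>m_1\}$, which is initially zero.
\end{proof}

\begin{lem}[Absence of oscillations]\label{noosc}
Let $Q$ be differentiable at an interior point $P$. If $p<1$, assume that $q_n\ge c_0>0$ near $P$ for large $n$. Then $Q_x(P)\in\{q^*(P),\qm\}$.
\end{lem}
\begin{proof}
Write $\nabla Q(P)=(-F,c)$ and $\xi=q^*(P)$. Suppose, for a contradiction, that $\qm<c<\xi$. Blow up at $P$ and take a diagonal subsequence. We obtain solutions, again called $q_n$, with $\eta_n\to0$ and
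\begin{equation}\label{blow}
Q_n\to cx-Ft\ \text{ locally uniformly},\qquad
\sup_Bq_n\to\xi\ \text{ for every bounded open }B\ni0 .
\end{equation}

\emph{The case $p\ge1$.} On the unit disc, $Q_n-cx+Ft+t^2+x^2$ has minimum points tending to $0$. At these points $\dot Q_n=0$ gives $F=cv_n+o(1)$, while minimality gives $A_n\ge c-o(1)$. By Jensen's inequality $W_n\ge A_n$, so $F\le f(c)$.

On the other hand, Lemma~\ref{tangent} applies at the origin with $\varphi=cx-Ft$. It gives $F\ge T_\zeta(c)$ for some $\zeta\in\{\xi,\qm\}$. By strict concavity $T_\zeta(c)>f(c)$, a contradiction.

\emph{The case $p<1$.} Now $r_n$ is bounded, and $q_n\ge c_0$ on each bounded set for large $n$.

\emph{Step 1: alternative (II) does not occur for a bounded top sequence of height $\xi$.} Suppose it does, and fix $w$ with $\qm<w<\min(w_1,\xi)$. Follow the car backwards from $P_n$ for one unit of time, stopping if $W_n=w$. By the last assertion of Lemma~\ref{rigid}, for large $n$ the density does not fall below $q_n(P_n)$ on this piece. Stopping points would therefore form a top sequence with $W_n=w$, which that lemma excludes.

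So the car has speed at least $V(w)$ for a unit time. Since $Q_n$ is constant along it, \eqref{blow} gives $F\ge cV(w)$. Letting $w\to\qm$ gives $F\ge cV(\qm)$. The nonnegative functions $q_n(V(\qm)-v_n)$ therefore tend weakly to zero. Hence $W_n\to\qm$ and $A_n\to\qm$ locally in measure. This contradicts $A_n\rightharpoonup c$.

\emph{Step 2: a pair of cars.} Fix $\theta\in(0,1)$, and put $\lambda=\theta/(2\xi^p)$ and $G=\xi^p-c^p$. Choose a concave nondecreasing $h\in C^1([0,\infty))$ with
\[
0\le h\le\lambda G/2,\qquad \mu([s,\infty))=o(h'(s))\quad\text{as }s\to\infty .
\]
To construct it, take a positive increasing $\psi\to\infty$ with $\int(1+z)\psi\dd\mu<\infty$. Let $h'$ be a small multiple of a continuous, nonincreasing, integrable majorant of $\int_{[s,\infty)}\psi\dd\mu$.

Let $N_n\to\infty$ so slowly that $N_n\mu([1/\eta_n,\infty))/\eta_n\to0$ and $N_n(\sup_Bu_n-\xi^p)\to0$. We require the latter both for the disc of radius $3$ and for suitable discs shrinking to the origin. On $\{t^2+x^2<1,\ 0<y-x<1\}$ define
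\[
\Theta_n=N_n\big(u_n(t,x)-\xi^p\big)+\lambda\big(\xi^p-u_n(t,y)\big)-\omega_n(y-x)-\theta(t^2+x^2),
\]
where $\omega_n(d)=d+h(d/\eta_n)$. Let $S_n$ be its essential supremum.

By \eqref{blow}, near the origin there are points where the first term is $o(1)$. Within distance $o(1)$ to their right there are points where $q_n\le c+o(1)$. Thus $\liminf S_n\ge\lambda G/2$. Wherever $\Theta_n>S_n-\eta_n^2$, we therefore have
\[
N_n|u_n(t,x)-\xi^p|,\ \ t^2+x^2,\ \ y-x\ \le\ \tfrac12+o(1),\qquad u_n(t,y)\le\xi^p-G/2+o(1).
\]
Distinct cars never meet, so Remark~\ref{touch} gives such a point $(t_n,x_n,y_n)$ with $\dot\Theta_n>0$. By Fubini's theorem we may also assume that $\Theta_n\le S_n$ at almost all shifts of either space variable that stay in the domain, for both $\mu$ and Lebesgue measure.

The points $(t_n,x_n)$ form a top sequence. Along a subsequence, Step 1 and Lemma~\ref{rigid}(I) give
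\[
W_n(t_n,x_n)\to\xi,\qquad s_n:=(y_n-x_n)/\eta_n\to\infty .
\]

\emph{Step 3: comparison of speeds.} Put $\sigma_n=\omega_n'(y_n-x_n)=1+h'(s_n)/\eta_n$. We suppress $t_n$ from now on. For $z<\min(s_n,1/(5\eta_n))$, near-maximality and concavity of $\omega_n$ give
\[
N_n\big(u_n(x_n+\eta_nz)-u_n(x_n)\big)\le\eta_n^2-(\sigma_n-2\theta)\eta_nz .
\]
For the remaining $z\le1/\eta_n$ the left side is at most $1$, and for larger $z$ it is at most $CN_n$. By the choice of $h$ and $N_n$,
\[
N_nDu_n(x_n)\le-\sigma_n+2\theta+o(\sigma_n).
\]
Similarly, for $\eta_nz\le1/5$,
\[
\lambda\big(u_n(y_n)-u_n(y_n+\eta_nz)\big)\le\eta_n^2+\sigma_n\eta_nz .
\]
This gives $-\lambda Du_n(y_n)\le\sigma_n+o(\sigma_n)$. Since $\sigma_n\eta_n\to0$, it also gives $W_n(y_n)\ge q_n(y_n)-o(1)$. Dividing $\dot\Theta_n>0$ by $\sigma_n\ge1$, we obtain
\begin{equation}\label{speeds}
(v_n-r_n)(y_n)\le(v_n-r_n)(x_n)+C\theta+o(1)=f'(\xi)+C\theta+o(1),
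\end{equation}
with $C$ independent of $\theta$.

Every limit point of the left side has the form
\[
V(w)+wV'(w)(b/w)^p,\qquad \max(c_0,\qm)\le b\le w\le\xi,\quad b^p\le\xi^p-G/2 .
\]
If $w<\xi$, this is at least $f'(w)>f'(\xi)$. If $w=\xi$, it exceeds $f'(\xi)$ because $b<\xi$ and $V'(\xi)<0$. By compactness, the excess has a positive lower bound independent of $\theta$. This contradicts \eqref{speeds} for small $\theta$.
\end{proof}

We can now combine these lemmas.

\begin{theo}[Convergence to the local entropy solution]\label{main}
Let Assumptions~\ref{a1} and~\ref{a2} hold. Let $q_{0,\eta}$ take values in $I$ and converge weak-$*$ to $q_0$ as $\eta\to0$. If $p<1$, assume also:
\begin{enumerate}
\item[(P)] There is an open set $\Omega$ such that $q_0=0$ a.e.\ outside $\Omega$, and on each compact subset of $\Omega$ the $q_{0,\eta}$ have a positive lower bound independent of $\eta$.
\end{enumerate}
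Let $q_\eta$ be any weak solutions of \eqref{model} with these data, and let $q$ be the entropy solution of \eqref{local}. Then
\[
q_\eta\to q\quad\text{and}\quad W_\eta\to q\qquad\text{in }C([\tau,T];L^1_\loc(\R))
\]
for all $0<\tau<T$. If $q_{0,\eta}=q_0$ for all $\eta$, this also holds for $\tau=0$.
\end{theo}
\begin{proof}
Take $\eta_n\to0$, and pass to a subsequence with $Q_n\to Q$ locally uniformly. Then $Q(0,x)=Q_0(x):=\int_0^xq_0$.

\emph{Step 1: identification of the limit.} Suppose that $Q-\varphi$ has a strict local maximum at $P$. Then $Q+\lambda(q^*)^p-\varphi$ has local maxima converging to $P$ as $\lambda\to0$. Since $T_\zeta\ge f$, Lemma~\ref{tangent} shows that $Q$ is a viscosity subsolution.

If $p<1$, Lemma~\ref{lower} supplies the lower bound required in Lemma~\ref{noosc} at every point with $Q\in Q_0(\Omega)$. The set $Q_0(\Omega)$ has full measure in the range of $Q_0$, which contains the range of each $Q(t,\cdot)$. So for each $t$, we have $Q_x=0=\qm$ at almost every other point.

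Thus, for all $p$, Lemma~\ref{noosc} gives $Q_x\in\{q^*,\qm\}$ almost everywhere. Weak convergence to an asymptotic upper or lower bound is strong. Hence $q_n\to Q_x$ in $L^1_\loc$, and so $W_n\to Q_x$ as well. It follows that $Q_t+f(Q_x)=0$ almost everywhere. By (F2) and (F1), $Q_x=q$.

\emph{Step 2: positive times.} Let $t_n\to t>0$. By (F3) and Lemma~\ref{noosc}, $q(t,x)\in\{q^*(t,x),\qm\}$ for almost every $x$. Since $q_n(t_n)\rightharpoonup q(t)$, the same reasoning gives $q_n(t_n)\to q(t)$ in $L^1_\loc$. Then also $W_n(t_n)\to q(t)$. This proves the first claim.

\emph{Step 3: the initial time.} Let the datum be fixed, and let $t_n\to0$. After passing to a subsequence, either $t_n/\eta_n\to\infty$ or $t_n/\eta_n$ is bounded. Put $\rho_n=t_n$ in the first case and $\rho_n=\eta_n$ in the second. By dominated convergence it suffices to prove
\begin{equation}\label{leb}
\frac1{\rho_n}\int_{x_0}^{x_0+\rho_n}|q_n(t_n,y)-q_0(y)|\dd y\to0\qquad\text{for a.e.\ }x_0 .
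\end{equation}
Let $x_0$ be a Lebesgue point, and rescale about $(0,x_0)$ by $\rho_n$. The rescaled data converge in $L^1_\loc$ to the constant $c=q_0(x_0)$. If $c=0$, conservation of mass and the bound on $v$ give \eqref{leb}. So let $c>0$; for $p<1$ we may assume $x_0\in\Omega$.

In the first case, \eqref{leb} follows from Step 2 applied to the rescaled solutions at time $1$.

In the second case the rescaled solutions have $\eta=1$, and the $A_n$ are equi-Lipschitz. So there is a fixed $\tau_0>0$ such that $A_n\ge c/2$ on each compact subset of $[0,\tau_0]\times\R$ for large $n$. There $e_n=|u_n-c^p|$ satisfies
\[
\partial_te_n+\partial_x(v_ne_n)\le C(e_n+Me_n).
\]
Put $N(t)=\sup_{y\in\mathbb Q}\limsup_n\int_y^{y+1}e_n(t,x)\dd x$. Integration over backward cones and Fatou's lemma give $N(t)\le C\int_0^tN$. Hence $N=0$, and the same inequality shows that $e_n\to0$ in $C([0,\tau_0];L^1_\loc)$. Finitely many repetitions give \eqref{leb}.
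\end{proof}

\begin{rem}[Scope of the assumptions]
For a fixed datum, (P) holds whenever $q_0$ has a lower semicontinuous representative. This includes all nonnegative data of locally bounded variation. It also holds for every datum bounded away from zero.

Every kernel allowed in \cite{CKP} lies in $W^{2,1}(0,\infty)$ and so meets the kernel condition of Assumption~\ref{a2}. For these kernels, Theorem~\ref{exist} provides solutions for all $p$ and all bounded nonnegative data.
\end{rem}

\section{Failure of the singular limit for step kernels}\label{s4}

\subsection{Weakly convergent data}

Call $\gamma$ a \emph{step kernel} if $\mu$ is purely atomic. If $\mu$ has no singular continuous part, this is exactly the case excluded by the kernel condition of Assumption~\ref{a2}.

\begin{prop}[Necessity of the kernel condition]\label{steps}
Let Assumption~\ref{a1} hold, with $p\ne1$ and $\gamma$ a step kernel. Let $g$ be smooth, positive, nonconstant and $1$-periodic, with values in $I$. There are periods $\ell_\eta\to0$ and weak solutions with data $g(x/\ell_\eta)$ such that, locally uniformly,
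\[
W_\eta\to\Big(\int_0^1g^p\Big)^{1/p}.
\]
This differs from the entropy solution $\int_0^1g$, and $q_\eta$ does not converge strongly.
\end{prop}
\begin{proof}
Take an $\ell$-periodic solution with values in the range of $g$, and let $X$ be the trajectory from $0$. Put $\phi=u-g^p((x-X(t))/\ell)$. By periodicity, $|v(t,x)-v(t,X(t))|\le\ell\|v_x\|_\infty$. Hence, with $C$ independent of $\ell$ and $\eta$,
\[
|\dot\phi|\le C\|v_x\|_\infty\le\frac C\eta\big(\|\phi\|_\infty+\rho\big),\qquad
\rho=\int\operatorname{dist}(\eta z/\ell,\mathbb Z)\dd\mu(z).
\]
Since $\mu$ is atomic, Dirichlet's simultaneous approximation theorem gives $\liminf_{\ell\to0}\rho=0$. Choose $\ell\le\eta^2$ with $\rho e^{C/\eta^2}\le\eta$. Then $|\phi|\le\eta$ for $t\le1/\eta$, and the claims follow.
\end{proof}

\subsection{A queue that copies a disturbance}

From now on $p>1$ and $\gamma=\mathbf 1_{(0,1)}$. We choose first $c>0$ small, depending on $p$, and then $\delta>0$ small, depending on $p$ and $c$. Constants $C$ and $O(\cdot)$ may depend on $p$ and $c$, but not on $\delta$. Put
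\[
\theta=\tfrac1{20},\qquad \beta=\frac{3p}{4c},\qquad s=\frac{(p-1)\delta}{10p}.
\]
Let $b$ be the symmetric tent function of height $\delta$ supported on $[1-2s,1-s]$. Let $U=1+\sum_{j\in\mathbb Z}b(\cdot-j)$, and set
\[
q_l=(1+\delta)^{1/p},\quad q_c=\Big(\int_0^1U\Big)^{1/p},\quad q_m=\int_0^1U^{1/p},\quad d=q_l-q_m,\quad \kappa=\frac{cd}{q_l}.
\]
Taylor expansion gives $d=\delta/p+O(\delta^2)$ and $q_c-q_m=\frac{p-1}{6p^2}s\delta^2(1+O(\delta))$. On $I=[1,q_l]$ we use the velocity
\begin{equation}\label{vel}
V(W)=-\min\{(W^p-q_c^p)_+,\ \kappa\}.
\end{equation}
A Galilean shift by $\kappa$ makes it nonnegative. Then traffic flows freely for $W\le q_c$ and stands still at $W=q_l$.

\begin{prop}[Persistence of the pattern]\label{pattern}
Let $\eta=1$. Suppose that $u_0=1+\delta$ on $x<0$, that $1\le u_0\le1+\delta$ on $[0,s]$, and that $u_0=1+b$ on $x>s$. Then every weak solution satisfies
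\[
\begin{aligned}
&q=q_0,\quad v=0&&\text{for }x>s,\\
&q=q_l&&\text{for }x+ct<-\theta,\\
&|u-U|\le\delta e^{-\beta(x+ct-\theta)}&&\text{for }x\le s,\ x+ct\ge\theta .
\end{aligned}
\]
\end{prop}

The difficulty is to show that $W$ never falls below $q_c$ behind the front. If it did, the cars there would stop adapting and the copy would be imperfect. We exclude this with an explicit positive Green's function for the operator
\[
Lg=pUg_y+U'g .
\]
Its form is suggested by the classical Euler--Poisson--Darboux representation.

Fix $x$, and put $y_n=x+n$ and $J_n=[y_n,y_n+1]$ for $n\ge0$. Let $\vartheta\in(0,1)$ be a random variable with density proportional to $\vartheta^{1/p-1}(1-\vartheta)^{-1/p}$. This density is integrable because $p>1$. Define
\[
\pi_n(\lambda)=e^{-\lambda}\frac{\lambda^n}{n!},\qquad
\Lambda(y)=p\big(\vartheta U(x)+(1-\vartheta)U(y)\big),\qquad
G_n(\tau,y)=\E\,\pi_n(\tau\Lambda(y)).
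\]

\begin{lem}[Green's function]\label{green}
Let $\phi$ be bounded and vanish for large $y$, and let $w(y)=\int_y^{y+1}\phi$. Then
\[
\sum_n\int_{J_n}G_n\,Lw\dd y=\sum_n\int_{J_n}\partial_\tau G_n\,\phi\dd y .
\]
\end{lem}
\begin{proof}
Put $H_n=\E[\Lambda\pi_n(\tau\Lambda)]$ and $\psi=\pi_n(\tau\Lambda)$. The function
\[
pUG_n-H_n=\E\big[p\vartheta(U(y)-U(x))\psi\big]
\]
vanishes at both ends of $J_n$. Integration by parts in $\vartheta$ gives $\E[\vartheta(1-\vartheta)\partial_\vartheta\psi]=\E[(\vartheta-1/p)\psi]$. Therefore
\[
\partial_y(pUG_n-H_n)=U'\,\E\big[p\vartheta\psi-p\vartheta(1-\vartheta)\partial_\vartheta\psi\big]=U'G_n .
\]
It follows that $\int_{J_n}G_nLw=\int_{J_n}H_n(y)\big(\phi(y+1)-\phi(y)\big)\dd y$. Now sum over $n$. Use the periodicity of $H_n$ in $y$ and the identity $\partial_\tau G_n=H_{n-1}-H_n$, where $H_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pattern}]
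Put $\phi=u-U$, $w=\int_x^{x+1}\phi=W^p-q_c^p$ and $\zeta=-v=\min(w_+,\kappa)$. Then $|\phi|\le\delta$, and
\begin{align}
\dot\phi&=pu\,\mathbf 1_{\{0<w<\kappa\}}\big(\phi(x+1)-\phi\big)+\zeta U',\label{p1}\\
\phi_t&=L\zeta+(\zeta\phi)_x+(p-1)\phi\zeta_x .\label{p2}
\end{align}

\emph{Step 1: the right side is frozen.} Cars never move to the right, and $\phi\le0$ initially on $x>s$. Gronwall's inequality for $\sup_{x>s}\phi_+$ in \eqref{p1} shows that this persists. So $v=0$ and $q=q_0$ on $x>s$. In particular, $\phi=0$ on $(s,2-2s)$.

We now redefine $\phi$ as $0$ for $x>s$. This changes neither $\zeta$, nor $w$ on $x\le s$, and \eqref{p1} and \eqref{p2} remain true. The initial value $\phi_0$ is now nonnegative, and $w_0=w(0,\cdot)$ is nonincreasing.

Let $\Pi=\{U=1\}$. For $y<0$, this set fills at least half of $[y,\min(y+1,0)]$. Hence
\begin{equation}\label{w0}
w_0(y)\ge\tfrac\delta2\min(1,|y|)\quad(y<0),\qquad
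\int_{[y,y+1]\cap\Pi}\phi_0\ge\tfrac12w_0(y)\quad(y\in\R).
\end{equation}

Write $\chi=x+ct$ and $e(\chi)=\min(1,e^{-\beta(\chi-\theta)})$. We use a continuity argument. Assume that on $[0,T]$
\begin{equation}\label{boot}
w\ge\kappa\ \text{ for }\chi\le-\theta,\qquad
w\le\kappa\ \text{ for }\chi\ge\theta,\qquad
|\phi|\le2\delta e(\chi).
\end{equation}
This is true at $t=0$. We shall improve all three bounds. Along cars, $\dot\chi\ge c-\kappa\ge\frac23c$. So the first bound implies $q=q_l$ for $\chi<-\theta$.

\emph{Step 2: position of the front.} Let $Z(t,x)=\int_x^s(q-U^{1/p})\dd y$ for $x\le s$, and $Z=0$ for $x>s$. Then
\[
Z_t=-q\zeta,\qquad Z(0,x)=d\,x_-+O(\delta^2),\qquad w=p\big(Z(x)-Z(x+1)\big)+O(\delta^2).
\]
For $\chi\ge-\theta$, the third bound in \eqref{boot} gives $p|Z(x+1)|\le2\delta\beta^{-1}e^{-\beta(1-2\theta)}$. By the choice of $c$ and $\delta$,
\[
|w-pZ|\le\kappa/20\qquad\text{for }\chi\ge-\theta .
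\]
For $\chi\le-\theta$ we have $Z=-d\chi+O(\delta^2)$ and $w_x=u(x+1)-u\le0$. So there $w\ge pd\theta-\kappa/10\ge2\kappa$.

Now fix $x\le s$. At the first time $t\ge0$ with $\chi\ge-\theta$, we have $Z\le d\chi_-+O(\delta^2)$. From then on, $Z_t\le-\frac34\kappa$ whenever $pZ\ge\frac45\kappa$. Consequently
\[
Z\le\frac{4\kappa}{5p}+\frac{3\kappa}{4c}(\theta-\chi)_+ .
\]
Thus $w\le\frac9{10}\kappa$ for $\chi\ge\theta$. The first two bounds in \eqref{boot} are improved.

\emph{Step 3: sources.} We first claim that
\begin{equation}\label{weight}
\int_y^{y+1}|\phi(t,\cdot)|\le Cw_0(y)\,e(y+ct).
\end{equation}
For $y\le-s$ this follows from \eqref{w0} and \eqref{boot}. On $[-s,s]$ we have $U=1$, so $\phi\ge0$ and $pZ\le w\le2pZ$. Also $w\le2s\delta<\kappa$ there. Hence $Z_t\le-pZ$ and $w\le2e^{-pt}w_0$, which proves \eqref{weight}.

Put $h=(w-\kappa)_+$, so that $\zeta=w-h+w_-$. Equation \eqref{p2} becomes
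\begin{equation}\label{split}
\phi_t=Lw+F+(\zeta\phi)_x+R+L(w_-),
\end{equation}
where
\[
F=p\,\mathbf 1_{\Pi\cap\{w>\kappa\}}\big(\phi-\phi(x+1)\big),\qquad
R=(p-1)\phi\zeta_x-pUh_x\mathbf 1_{\Pi^c}-U'h .
\]

We show that $F\ge0$, so let $x\in\Pi$ and $w>\kappa$. If $\chi<-\theta$, then $\phi=\delta\ge\phi(x+1)$. If $x+1>s$, then $\phi\ge0=\phi(x+1)$. Otherwise $|\chi|\le\theta$, and the car left the region $\chi<-\theta$ at most $3\theta/c$ earlier. Since $\dot u\ge-2p(u-1)$, we get
\[
\phi=u-1\ge\delta e^{-8\beta\theta}\ge2\delta e^{-\beta(1-2\theta)}\ge\phi(x+1).
\]
Moreover, Step 2 and \eqref{boot} give
\begin{equation}\label{source}
F\ge\delta/2\qquad\text{for }x\in\Pi,\quad-\tfrac12\le\chi<-\theta .
\end{equation}

On any interval $J=[y,y+1]$, the error terms satisfy
\begin{equation}\label{err}
\|\zeta\phi\|_{L^\infty(J)}+\|R\|_{L^1(J)}\le C\delta\,w_0(y)\,e(y+ct)^2 .
\end{equation}
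For $\zeta\phi$ and $\phi\zeta_x$, this follows from \eqref{boot} and \eqref{weight}. The terms containing $h$ have $L^1(J)$ norm $O(\delta^2)$. They vanish unless $y+ct\le\theta$ and, by \eqref{weight}, $w_0(y)\ge\kappa/C$.

\emph{Step 4: $w\ge0$.} It suffices to consider $(t,x)$ with $x\le s$ and $x+ct\ge-\theta$. Test \eqref{split} at time $t'$ with $\sum_nG_n(t-t',\cdot)\mathbf 1_{J_n}$, using cutoffs inside each $J_n$. By Lemma~\ref{green}, the term $Lw$ cancels. At $t'=t$ the test function is $\mathbf 1_{[x,x+1]}$.

So $w(t,x)$ is a sum, over those $n$ with $y_n<s$, of three contributions:
\begin{itemize}
\item a main term from $\phi_0$ and $F$, whose integrands are nonnegative;
\item an error term from $(\zeta\phi)_x+R$;
\item a term from $L(w_-)$.
\end{itemize}
Put $\Lambda_0=p(\vartheta U(x)+1-\vartheta)$ and $g_n(\tau)=\E\,\pi_n(\tau\Lambda_0)$. Then $\Lambda\ge\Lambda_0$, and $G_n=g_n$ on $\Pi$. We claim that there is $t_n\in[0,t]$ with
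\begin{equation}\label{ref}
t-t_n\ge2n,\qquad y_n+ct_n\ge-1,\qquad\text{main term}\ \ge\tfrac18w_0(y_n)g_n(t-t_n).
\end{equation}

If $y_n\ge-1$, take $t_n=0$ and use \eqref{w0}. Here $ct\ge n-\theta-s$, which gives $t\ge2n$.

If $y_n<-1$, consider the times $t'$ with $y_n+ct'\in[-1,-\frac12]$. They form an interval of length $1/(2c)\ge1$, and they satisfy $t'>0$ and $c(t-t')\ge n+\frac12-\theta$. At each of them, \eqref{source} holds on a subset of $J_n$ of measure at least $\frac14$. Let $t_n$ minimise $g_n(t-t')$ over this interval. Since $w_0\le\delta$, we obtain \eqref{ref}.

We compare the error with this lower bound. Put $\lambda_0=(t-t_n)\Lambda_0$, so that $\lambda_0\ge2n$. By log-concavity,
\[
\pi_n(\lambda)\le\pi_n(\lambda_0)e^{-\nu(\lambda-\lambda_0)},\qquad \nu=1-n/\lambda_0\in[\tfrac12,1],
\]
where $\nu=1$ if $n=0$. For each $\vartheta$, the function $y\mapsto\pi_n(\tau\Lambda(y))$ has a bounded number of monotonicity intervals in $J_n$. Hence both the supremum and the total variation of $G_n(t-t',\cdot)\mathbf 1_{J_n}$ are at most
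\[
Cg_n(t-t_n)\max\big\{e^{(t'-t_n)/2},\ e^{p(1+\delta)(t'-t_n)}\big\}.
\]
On the other hand, \eqref{ref} gives $e(y_n+ct')^2\le C\min\{1,e^{-3p(t'-t_n)/2}\}$. The product of the two time factors has a bounded integral over $t'$. By \eqref{err}, the error term is thus at most $C\delta w_0(y_n)g_n(t-t_n)$ in modulus. For small $\delta$, the main term dominates it.

At most $cT+2$ indices occur. Integrating by parts in the terms with $L(w_-)$, we conclude that
\[
\|w_-(t)\|_\infty\le C_T\int_0^t\|w_-(t')\|_\infty\dd t' .
\]
Hence $w\ge0$ on $[0,T]$.

\emph{Step 5: decay.} For $\chi\ge\theta$ we now have $\zeta=w$, and therefore
\[
\dot\phi=pu\big(\phi(x+1)-\phi\big)+wU' .
\]
By \eqref{boot}, $|\phi(x+1)|\le2\delta e^{-\beta}e(\chi)$ and $|w|\le2\delta e(\chi)/\beta$. Also $|U'|\le20p/(p-1)$. For large $\beta$, along cars,
\[
\frac{\mathrm d}{\mathrm dt}|\phi|\le-p|\phi|+\frac p4\delta e(\chi),\qquad
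\frac{\mathrm d}{\mathrm dt}e(\chi)\ge-\frac{3p}4e(\chi).
\]
Since $|\phi|\le\delta$ on entry into this region, we obtain $|\phi|\le\delta e(\chi)$.

All bounds in \eqref{boot} have been improved. The function $w$ is Lipschitz, $\phi$ is uniformly Lipschitz along cars, and $e(\chi)$ is bounded below on $\{x\le s,\ t\le T+1\}$. So \eqref{boot} extends beyond $T$, and hence holds for all time.
\end{proof}

Now rescale these solutions to look-ahead $\eta\to0$. Their data differ from a Riemann datum only on $[0,\eta]$. On $x<0$, the weak limit of $q_\eta$ is
\begin{equation}\label{shock}
q_l\quad\text{for }x<-ct,\qquad\qquad q_m\quad\text{for }-ct<x<0 .
\end{equation}
Here $f(q_l)=-cd$ and $f(q_m)=f(q_c)=0$. The entropy $(q-q_c)_+$ is therefore produced at the shock at the rate $c(q_c-q_m)>0$. So \eqref{shock} is not an entropy solution.

\subsection{A fixed initial datum}

\begin{theo}[Failure of the singular limit]\label{counter}
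Let $p>1$ and $\gamma=\mathbf 1_{(0,1)}$, and let $V$ be the nonincreasing Lipschitz velocity \eqref{vel}. There is a datum $q_0$ with values in $[1,q_l]$, locally Lipschitz on $\R\setminus\{0\}$, with the following property. For some $\eta_n\to0$, there are weak solutions $q_{\eta_n}$ with datum $q_0$ that do not converge weak-$*$ to the entropy solution on $(0,1)\times\R$.
\end{theo}
\begin{proof}
Suppose instead that convergence holds for all such data and all weak solutions. We place bumps at a sequence of scales $\eta_n$, and must ensure that the larger bumps do not disturb the smaller ones.

Let $\eta_1=1$, and suppose that $\eta_1,\dots,\eta_{n-1}$ have been chosen with $\eta_{j+1}\le s\eta_j$. Put
\[
\tilde q_0=\Big(1+\sum_{j<n}b(x/\eta_j)\Big)^{1/p},\qquad x_*=s\eta_{n-1}.
\]

\emph{Step 1: the entropy solution is frozen on $x\le x_*$.} By the choice of $s$,
\[
3s(q_c-1)=\frac{3(p-1)}{20p^2}\,s\delta^2(1+O(\delta))\le q_c-q_m .
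\]
Equivalently, $q_m-1\le(1-3s)(q_c-1)$. Hence $\int_s^y\big((1+b)^{1/p}-q_c\big)\le0$ for all $y\ge s$. The intervals $[s\eta_j,\eta_j]$ do not overlap, so $\int_{x_*}^y(\tilde q_0-q_c)\le0$ for all $y\ge x_*$.

Let $Q_0$ be the primitive of $\tilde q_0$. It is a stationary subsolution, because $f\le0$. Let $\overline Q$ equal $Q_0$ on $x\le x_*$ and have slope $q_c$ beyond. Then $\overline Q\ge Q_0$, and $\overline Q$ is a stationary solution, because $f=0$ on $[1,q_c]$. By comparison, the viscosity solution equals $Q_0$ for $x\le x_*$.

\emph{Step 2: the nonlocal solutions are frozen on $x\le x_*/2$.} Let $\tilde q_\eta$ be weak solutions with datum $\tilde q_0$. Since $W^p-1\le2p(A-1)$, there is $q_\flat>1$ such that $A\le q_\flat$ implies $v=0$. The function $Y=Q_\eta-q_\flat x$ is nondecreasing in time.

We claim that for any $x_1<x_2$, if
\begin{equation}\label{bar}
Y\le Y(0,x_1)\quad\text{on }\{0\}\times[x_1,x_2]\ \text{ and on }[0,1]\times[x_2,x_2+\eta],
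\end{equation}
then $Y(t,x_1)=Y(0,x_1)$ for $t\le1$. Otherwise, for small $\epsilon>0$, the function $Y-\epsilon t$ attains its maximum over $[0,1]\times[x_1,x_2+\eta]$ at a point with $t>0$ and $x<x_2$. There $A\le q_\flat$, so $v=0$. Lemma~\ref{cars} then gives $Y_t=0$ at that point, a contradiction.

For $x_1$ very negative and $x_2$ very large, \eqref{bar} holds for all $\eta\le1$. This fixes the additive constant in $Q_\eta$. The assumed convergence and Step 1 now give $Q_\eta\to Q_0$ locally uniformly on $[0,1]\times(-\infty,x_*]$.

The function $Y(0,\cdot)$ is strictly decreasing on $(-\infty,x_*]$. So for small $\eta$, condition \eqref{bar} holds with $x_2=3x_*/4$ and every $x_1\le x_*/2$. Thus $\tilde q_\eta=1$ and $v=0$ on $[0,1]\times(-\infty,x_*/2]$. Choose such an $\eta\le x_*/10$ as $\eta_n$, and denote the solution by $\tilde q_n$.

\emph{Step 3: gluing.} Define
\[
q_0=q_l\quad\text{on }x<0,\qquad q_0=\Big(1+\sum_{j\ge1}b(x/\eta_j)\Big)^{1/p}\quad\text{on }x>0 .
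\]
Let $\hat q_n$ be a weak solution with look-ahead $\eta_n$, whose datum is $q_0$ with the bumps $j<n$ removed. After rescaling, Proposition~\ref{pattern} applies to it. In particular, $\hat q_n=1$ for $x\ge\eta_n$.

For $t\le1$, both $\hat q_n$ and $\tilde q_n$ equal $1$ on $[\eta_n,5\eta_n]$. Gluing them there gives a weak solution with datum $q_0$, which Theorem~\ref{exist} continues beyond $t=1$. On $x<0$ these solutions converge weakly to \eqref{shock}, which is not an entropy solution. This is the required contradiction.
\end{proof}

\section{Conclusion and open problems}\label{s5}

For strictly concave flux, the singular limit of the $p$-norm model holds as soon as the derivative of the kernel has a nontrivial absolutely continuous part. The unrestricted statement, which is true for $p=1$, is false for every $p>1$. Several questions are not settled here.
\begin{itemize}
\item Does the limit hold for step kernels when the datum is fixed and the flux is smooth and strictly concave? The velocity in Theorem~\ref{counter} has corners and flat parts, and its datum is not claimed to have bounded variation.
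\item Is there an analogue of Theorem~\ref{counter} for $p<1$? The positivity of our Green's function depends on $p>1$.
\item Can condition (P) be removed, and what happens for kernels whose derivative is purely singular but not atomic?
\item What is the rate of convergence in Theorem~\ref{main}, and are weak solutions with vacuum unique? Our proof applies to every weak solution but is not quantitative.
\end{itemize}

\end{document}
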